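\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\bA}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{{\hat p}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\rr}{{\mathrm R}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\pto}{\xrightarrow{p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Sampling distribution for conditional, state-space and infinite-order\\ Granger causality estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
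We derive the limiting distribution of the single-regression Granger-Geweke estimator for any regular linear model, with or without conditioning variables, in the time domain or on a frequency band, under the null hypothesis and under local alternatives. The null limit is a generalised $\chi^2$ whose time-domain weights are at most $1$, which proves a conjecture of Gutknecht and Barnett. For autoregressive and state-space models the weights are obtained from one Lyapunov and one Riccati equation, and we determine exactly how many are non-zero. We then treat processes of infinite autoregressive order, fitted at a growing and possibly data-dependent order. If the order is chosen by a consistent information criterion with penalty $c_N$ per parameter, the resulting test is asymptotically valid for all VARMA processes if and only if $c_N=o(\sqrt{\log N})$, where $N$ is the sample size. Thus the Hannan-Quinn criterion yields a valid test, whereas under BIC the Type I error rate can tend to $1$.
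\end{abstract}

\section{Introduction}

The Granger causality (GC) measure of \citet{Geweke82,Geweke84} compares the error in predicting a target process with and without the past of a source. A single-regression (SR) estimator fits one model to the joint process and computes both errors from it. It is not a likelihood ratio, so Wilks' Theorem does not supply its null distribution. \citet{GB19,GB23} found that distribution for the \emph{unconditional} statistic in a vector-autoregressive (VAR) model of \emph{fixed finite order}: in the time domain and on frequency bands, it is a weighted sum of $\chi^2$ variables. To our knowledge this remains the most general result for these estimators.

\citet{GB19} left several problems open. They conjectured that the time-domain weights never exceed $1$, and that local alternatives give a non-central generalised $\chi^2$. They expected the conditional time-domain case to yield to their method, but identified serious obstacles for the conditional band-limited statistic and for the state-space estimator of \citet{BS15} and \citet{Solo16}. For infinite-order processes, they reported preliminary experiments suggesting that consistent order selection gives a valid test for VARMA data. Here we prove both conjectures, obtain the conditional and state-space distributions, and determine for which consistent criteria the last suggestion is true.

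For other statistics, long autoregressions have been studied since \citet{Berk74} and \citet{LR85}. \citet{LP96} consider Wald tests of non-causality, and \citet{GS23} Wald tests of a growing number of restrictions; their orders are deterministic, and grow fast enough that truncation bias is negligible. Information criteria are known to select orders of size $\log N$ for ARMA data, too small for the usual conditions for negligible bias \citep{HD12,NP95,Kuersteiner05}. We have not found the threshold $\sqrt{\log N}$ in this literature.

Section~\ref{sec:prelim} sets out models and statistics. In Section~\ref{sec:dist} we replace the Hessian calculation of \citet{GB19} by a quadratic approximation whose error bound does not involve the dimension of the model, and deduce the limiting distributions. Section~\ref{sec:inf} turns to hypothesis tests and order selection, and Section~\ref{sec:disc} records what remains open. Technical proofs are in the appendices.

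\section{Preliminaries}\label{sec:prelim}

\textit{Notation:} $\|\cdot\|$ is the Frobenius norm and $\|\cdot\|_\op$ the operator norm. $L$ is the lag operator, $z=e^{-i\omega}$, and $\oint$ denotes the average over $\omega\in[0,2\pi]$. A \emph{band} is a set $\cF\subseteq[0,2\pi]$ of measure $|\cF|>0$. A \emph{filter} is a series $a(z)=\sum_{k\ge1}a_kz^k$ with real, square-summable matrix coefficients, and
\[
\|a\|^2=\sum_k\|a_k\|^2,\qquad \|a\|_\infty=\sup_\omega\|a(z)\|,\qquad \|a\|_\cF^2=\frac1{|\cF|}\int_\cF\|a(z)\|^2d\omega .
\]
Positive constants $c,C$ may depend on the true process and the band, but not on sample size or fitted order. We write $a\asymp b$ for $cb\le a\le Cb$.

\subsection{VAR and state-space modelling}

A \emph{model} $\theta=(A,\Sigma)$ describes an $n$-dimensional stationary process
\[
U_t=A(L)U_t+\eps_t,\qquad \sum_k\|A_k\|<\infty,\qquad \det[I-A(z)]\ne0\ \text{ for }|z|\le1 .
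\]
The $\eps_t$ are iid, with mean zero, covariance $\Sigma>0$ and finite fourth moments. With $\Psi=(I-A)^{-1}$, the spectral density $S=\Psi\Sigma\Psi^*$ satisfies $cI\le S\le CI$. Hence the closed linear span of the past of $U_t$ consists of the variables $a(L)U_t$, and $\E\|a(L)U_t\|^2\asymp\|a\|^2$. We put
\[
\dist(\theta,\theta')=\|A-A'\|_\infty+\|\Sigma-\Sigma'\| .
\]

The model is a VAR($p$) if $A$ is a polynomial of degree at most $p$, and a VARMA if $A$ is rational. A VARMA has a minimal state-space form $s_{t+1}=\sB s_t+\sK U_t$, $U_t=\sC s_t+\eps_t$, so that
\begin{equation}\label{eq:ss}
A(z)=z\,\sC(I-z\sB)^{-1}\sK .
\end{equation}
Here $\sB$ is $m\times m$ and stable, $(\sB,\sK)$ is reachable and $(\sC,\sB)$ is observable. For given state dimension $m$, these filters form a smooth manifold \citep{HD12}.

\subsection{Conditional Granger-Geweke causality}

Partition $U_t$, in this order, into a target $X_t$, a source $Y_t$ and a conditioning process $Z_t$, of dimensions $n_x,n_y\ge1$ and $n_z\ge0$. The unconditional case is $n_z=0$. Let $W_t=(X_t,Z_t)$, and let $\cP_t$ be linear projection onto the span of the $W_s$, $s<t$. The reduced residual is
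\[
\eps^\rr_{x,t}=X_t-\cP_tX_t=\eps_{x,t}+(I-\cP_t)A_{xy}(L)Y_t ,
\]
with covariance $\Sigma^\rr_{xx}$. Write $\eps_t=\Lambda e_t$, where $\Lambda$ is the lower Cholesky factor of $\Sigma$. For an $n_x\times n_y$ filter $b$, define the filter $G_\theta b$ by
\[
\Lambda_{xx}^{-1}(I-\cP_t)\,b(L)Y_t=(G_\theta b)(L)\,e_t .
\]
Then $G_\theta b=\Lambda_{xx}^{-1}a\Psi\Lambda$, where $a(L)U_t=(I-\cP_t)b(L)Y_t$. The $y$-columns of $a$ are just $b$, so
\begin{equation}\label{eq:Gbounds}
\|G_\theta b\|\le C\|b\|,\qquad \|(G_\theta b)(z)\|\ge c\|b(z)\|\quad\text{for almost every }\omega .
\end{equation}

Let $g=G_\theta A_{xy}$, and split its columns as $[g^x\ g^\perp]$, with $g^x$ acting on $e_{x,t}$. The process $\Lambda_{xx}^{-1}\eps^\rr_{x,t}=e_{x,t}+g(L)e_t$ is white, with covariance $V=I+\oint gg^*$. The conditional measures of \citet{Geweke84} are
\[
F(\theta)=\log\frac{\det\Sigma^\rr_{xx}}{\det\Sigma_{xx}}=\log\det V,\qquad
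f(\omega;\theta)=\log\frac{\det V}{\det(V-g^\perp g^{\perp*})} .
\]
Throughout, $T(\theta)$ denotes either the band-limited statistic $|\cF|^{-1}\int_\cF f(\omega;\theta)\,d\omega$ \citep{BS11}, or the time-domain statistic $F(\theta)$, in which case we take $\cF=[0,2\pi]$. By \eqref{eq:Gbounds}, $F(\theta)=0$ exactly when $A_{xy}=0$. Such a model is called \emph{null}.

\subsection{Maximum likelihood and single-regression estimation}

A \emph{regular family} is a continuously differentiable map $\vartheta\mapsto A_\vartheta$ from an open subset of Euclidean space into the absolutely summable filters, with injective derivative $u\mapsto\dot A_u$. The covariance $\Sigma$ is a separate parameter. The Fisher information $J$ for $\vartheta$ is given by
\[
u^\tp Ju=\E\big[a_t^\tp\Sigma^{-1}a_t\big],\qquad a_t=\dot A_u(L)U_t .
\]
The SR estimator is $T(\hat\theta)$, where $\hat\theta=(A_{\hat\vartheta},\hat\Sigma)$ is fitted to a sample of size $N$. For fixed families, all we ask of the fit is that, at the null model $\theta_0=(A_{\vartheta_0},\Sigma_0)$,
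\begin{equation}\label{eq:E}
\hat\Sigma\pto\Sigma_0,\qquad \sqrt N(\hat\vartheta-\vartheta_0)\dto\cN(u_0,J^{-1}).
\end{equation}
When $\theta_0$ is the true model, \eqref{eq:E} with $u_0=0$ is the standard limit theorem for ordinary least squares (OLS) in a VAR($p$) \citep[Chap.~3]{Lutkepohl05}. It also holds for Gaussian quasi-maximum likelihood in local coordinates for \eqref{eq:ss}, with $m$ correctly specified \citep[Chap.~4]{HD12}. Non-zero $u_0$ corresponds, by Le Cam's third lemma, to Gaussian local alternatives $\vartheta_0+u_0/\sqrt N$.

\section{Asymptotic distribution for single-regression GC estimators}\label{sec:dist}

Fix a null model $\theta_0$ and write $G_0=G_{\theta_0}$. All our limit theorems rest on the following deterministic estimate.

\begin{proposition}\label{prop:quad}
There are $\delta_0,C>0$ such that every $\theta=(A,\Sigma)$ with $A$ absolutely summable, $\Sigma$ symmetric and $\delta=\dist(\theta,\theta_0)\le\delta_0$ is a model, and satisfies
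\begin{enumerate}
\item[(a)] $\|G_\theta b-G_0b\|\le C\delta\|b\|$ for all $b$;
\item[(b)] $\big|\sqrt{T(\theta)}-\|G_0A_{xy}\|_\cF\big|\le C\delta\|A_{xy}\|$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:quad}. The set of null parameters plays no part in it, and so need not be linear, or even smooth.

\subsection{Regular families}

At any point of a regular family, define the symmetric matrix $H$ by
\[
u^\tp Hu=\|G_\theta\dot A_{u,xy}\|_\cF^2 .
\]
Under \eqref{eq:E} we have $\dist(\hat\theta,\theta_0)\pto0$, and $\sqrt N\hat A_{xy}=\dot A_{\hat u,xy}+o_p(1)$ with $\hat u=\sqrt N(\hat\vartheta-\vartheta_0)$. Proposition~\ref{prop:quad}(b) then gives
\[
NT(\hat\theta)=\hat u^\tp H\hat u+o_p(1).
\]

A non-zero filter cannot vanish on a set of frequencies of positive measure. So by \eqref{eq:Gbounds}, $u^\tp Hu=0$ if and only if $\dot A_{u,xy}=0$.

To bound $H$, let $a_t=\dot A_u(L)U_t$ and $h_t=(I-\cP_t)a_{x,t}$. The operator $I-\cP_t$ annihilates the past of $W$, so $h_t=(I-\cP_t)\dot A_{u,xy}(L)Y_t$. Therefore
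\begin{equation}\label{eq:HJ}
\frac{|\cF|}{2\pi}\,u^\tp Hu\le\E\big[h_t^\tp\Sigma_{xx}^{-1}h_t\big]\le\E\big[a_{x,t}^\tp\Sigma_{xx}^{-1}a_{x,t}\big]\le\E\big[a_t^\tp\Sigma^{-1}a_t\big]=u^\tp Ju .
\end{equation}
The second inequality holds because projection reduces covariance, and the third by the Schur complement formula. Diagonalising $H$ against $J$, we arrive at

\begin{theorem}\label{thm:gen}
In a regular family satisfying \eqref{eq:E}, with $H$ and $J$ evaluated at $\theta_0$,
\[
NT(\hat\theta)\dto\xi^\tp H\xi,\qquad\xi\sim\cN(u_0,J^{-1}).
\]
For $u_0=0$ the limit is $\sum_{i=1}^d\lambda_i\chi^2_i(1)$, with independent terms, where the $\lambda_i$ are the non-zero eigenvalues of $J^{-1}H$. For every band, $d$ is the rank of the map $u\mapsto\dot A_{u,xy}$, and
\[
0<\lambda_i\le2\pi/|\cF| .
\]
In particular $\lambda_i\le1$ in the time domain.\hfill$\blacksquare$
\end{theorem}

For $u_0\ne0$ this is the non-central limit conjectured by \citet[Sec.~5.3]{GB19}. That projection should produce weights in $[0,1]$ is familiar from goodness-of-fit testing \citep{CL54,BP70}.

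\subsection{The conditional VAR estimator}\label{sec:var}

For any model and any $p\ge1$, let $\mathbf u_t$ and $\mathbf y_t$ stack lags $1,\ldots,p$ of $U_t$ and $Y_t$ respectively. Let $\Gamma_p$ be the covariance of $\mathbf u_t$. Let $\eta_t=(I-\cP_t)\mathbf y_t$ have covariance $\Pi_p$ and spectral density $S_\eta$, and set
\[
\Pi_p(\cF)=\frac1{|\cF|}\int_\cF\operatorname{Re}S_\eta(\omega)\,d\omega ,
\]
which equals $\Pi_p$ on the full band. If $b$ is a polynomial with coefficients $\mathbf b=[b_1\ldots b_p]$, then
\[
\|G_\theta b\|_\cF^2=\tr\big[\Sigma_{xx}^{-1}\mathbf b\,\Pi_p(\cF)\,\mathbf b^\tp\big].
\]
If moreover $\mathbf b\sim\cN(0,\Sigma_{xx}\otimes[\Gamma_p^{-1}]_{yy})$, the rows of $\Lambda_{xx}^{-1}\mathbf b$ are iid, and this quadratic form has the law
\begin{equation}\label{eq:Qp}
\sum_{i=1}^{pn_y}\lambda_i\,\chi_i^2(n_x),\qquad\lambda_i\text{ the eigenvalues of }[\Gamma_p^{-1}]_{yy}\,\Pi_p(\cF).
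\end{equation}

Suppose now that the model is a VAR($p$). Then $J=\Sigma\,{}^{-1}\otimes\Gamma_p$, and $\Gamma_p$ solves the usual Lyapunov equation. Let $\bA_{yy}$ be the companion matrix of $A_{yy}$, let $\bA_{wy}=[A_{1,wy}\ldots A_{p,wy}]$, and let $\mathbf E=[I\ 0\ldots0]^\tp$. Up to terms in the past of $W$,
\[
\mathbf y_{t+1}=\bA_{yy}\mathbf y_t+\mathbf E\eps_{y,t},\qquad W_t=\bA_{wy}\mathbf y_t+\eps_{w,t}.
\]
The Kalman filter, used for GC by \citet{BS15}, gives the Riccati equation
\begin{equation}\label{eq:dare}
\begin{gathered}
\Pi_p=\bA_{yy}\Pi_p\bA_{yy}^\tp+\mathbf E\Sigma_{yy}\mathbf E^\tp-\mathbf K\Sigma^\rr\mathbf K^\tp,\\
\Sigma^\rr=\bA_{wy}\Pi_p\bA_{wy}^\tp+\Sigma_{ww},\qquad
\mathbf K=(\bA_{yy}\Pi_p\bA_{wy}^\tp+\mathbf E\Sigma_{yw})[\Sigma^\rr]^{-1}.
\end{gathered}
\end{equation}
It also gives $\eta_{t+1}=\mathbf D\eta_t+\mathbf M\eps_t$, where $\mathbf D=\bA_{yy}-\mathbf K\bA_{wy}$ and $\mathbf M\eps_t=\mathbf E\eps_{y,t}-\mathbf K\eps_{w,t}$.

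The matrix $\mathbf D$ is stable. Indeed, if $v^*\mathbf D=sv^*$ with $v\ne0$ and $|s|\ge1$, stationarity forces $v^*\eta_{t+1}=sv^*\eta_t$ with $|s|=1$. This is impossible, since $\eta_t$ has a spectral density and $\Pi_p>0$. Thus $\Pi_p$ is the stabilising solution of \eqref{eq:dare}, and
\begin{equation}\label{eq:Seta}
S_\eta(\omega)=(I-z\mathbf D)^{-1}\mathbf M\Sigma\mathbf M^\tp\big[(I-z\mathbf D)^{-1}\big]^* .
\end{equation}
Theorem~\ref{thm:gen} now yields

\begin{theorem}\label{thm:var}
For a null VAR($p$) fitted by OLS, conditional or not, $NT(\hat\theta)$ converges in distribution to \eqref{eq:Qp}, with $\Pi_p(\cF)$ given by \eqref{eq:dare} and \eqref{eq:Seta}. All $pn_y$ eigenvalues lie in $(0,2\pi/|\cF|]$.\hfill$\blacksquare$
\end{theorem}

When $n_z=0$ we have $\bA_{wy}=0$, so \eqref{eq:dare} is a Lyapunov equation, and we recover Theorems~1 and~2 of \citet{GB19}. The time-domain bound $\lambda_i\le1$ is then their Conjecture~1. It can also be seen directly: $([\Gamma_p^{-1}]_{yy})^{-1}$ is the residual covariance of $\mathbf y_t$ given $p$ lags of $W$, whereas $\Pi_p$ is its residual covariance given all lags. For white noise with $\Sigma=I$, every time-domain weight equals $1$.

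\subsection{The state-space estimator}

Let $R(z)=(I-z\sB)^{-1}$. The tangent vectors to the family \eqref{eq:ss} are
\begin{equation}\label{eq:tangent}
\dot A_u=z\,\dot\sC R\sK+z\,\sC R\dot\sK+z^2\,\sC R\dot\sB R\sK,\qquad u=(\dot\sB,\dot\sK,\dot\sC).
\end{equation}
The Fisher information has been regarded as the main obstacle in this case. We avoid it by a multivariate form of the device by which \citet{BP70} reduce an ARMA model to an autoregression.

Put $\varphi(z)=\det(I-z\sB)$. By Cramer's rule, $\varphi^2(I-A)$ and $\varphi^2\dot A_u$ are polynomials of degree at most $2m$. Hence $\tilde U_t=\varphi(L)^{-2}U_t$ is a stable VAR($2m$), with lag polynomial $\varphi^2(I-A)$ and innovations $\eps_t$. Since $\varphi$ is scalar and causally invertible, $\tilde W$ and $W$ have the same past. Let $\mathbf R_u$ be the $n\times2mn$ coefficient matrix of $\varphi^2\dot A_u$, so that $\dot A_u(L)U_t=\mathbf R_u\tilde{\mathbf u}_t$. Then
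\begin{equation}\label{eq:ssJH}
u^\tp Ju=\tr\big[\Sigma^{-1}\mathbf R_u\tilde\Gamma_{2m}\mathbf R_u^\tp\big],\qquad
u^\tp Hu=\tr\big[\Sigma_{xx}^{-1}\mathbf R_{u,xy}\,\tilde\Pi_{2m}(\cF)\,\mathbf R_{u,xy}^\tp\big],
\end{equation}
where tildes denote the matrices of Section~\ref{sec:var} for $\tilde U$. No canonical form is needed. In the redundant coordinates \eqref{eq:tangent} we have $\ker J\subseteq\ker H$, so $J^{-1}$ may be replaced by the pseudo-inverse $J^+$.

Let $r_y$ be the rank of the reachability matrix of $(\sB,\sK_y)$, and $r_x$ that of the observability matrix of $(\sC_x,\sB)$. Appendix~\ref{app:rank} computes the rank of $u\mapsto\dot A_{u,xy}$ and verifies the extremal cases, completing the proof of

\begin{theorem}\label{thm:ss}
For a null minimal state-space model of dimension $m$, and an estimator satisfying \eqref{eq:E} with $u_0=0$, we have $NT(\hat\theta)\dto\sum_{i=1}^d\lambda_i\chi_i^2(1)$. The $\lambda_i\le2\pi/|\cF|$ are the non-zero eigenvalues of $J^+H$, given by \eqref{eq:ssJH}, and
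\[
d=n_xr_y+n_yr_x,\qquad r_x+r_y\le m .
\]
The time-domain limit is therefore stochastically at most $\chi^2\big(m\max(n_x,n_y)\big)$, and this law is attained by some null model of dimension $m$.\hfill$\blacksquare$
\end{theorem}

\citet{Solo16} stated a $\chi^2(2mn_xn_y)$ limit, which \citet{GB19} disputed. Theorem~\ref{thm:ss} shows that for $m\ge1$ this limit never occurs.

\subsection{Autoregressions of growing order}\label{sec:grow}

We now drop the assumption that the fitted family contains the true process. Let the true null model $\theta_0=(A,\Sigma)$ satisfy $\sum_kk\|A_k\|<\infty$. We observe $U_{1-P},\ldots,U_N$, where the maximum order $P=P_N\to\infty$ satisfies
\begin{equation}\label{eq:P}
P=o(N^{1/5}),\qquad\text{or}\qquad \eps_t\text{ is Gaussian and }P\log P=o(N^{1/2}).
\end{equation}
For $p\le P$, let $\hat\theta_p=(\hat A^{(p)},\hat\Sigma^{(p)})$ be the OLS fit of order $p$ over $t=1,\ldots,N$. Let $(A^{(p)},\Sigma^{(p)})$ be its population counterpart. Truncation can create causality: $A^{(p)}_{xy}$ need not vanish, although $A_{xy}$ does. Define
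\[
\tau_p^2=\tr\big(\Sigma^{(p)}-\Sigma\big)\asymp\sum_{k>p}\|A_k\|^2,\qquad
\nu_p=N\big\|G_0A^{(p)}_{xy}\big\|_\cF^2 .
\]
Then $\tau_p=o(1/p)$, and $\|A^{(p)}-A\|\le C\tau_p$, so that $\nu_p\le CN\tau_p^2$.

Orthonormalise $U_{t-1},U_{t-2},\ldots$ in this order, obtaining $n$-vectors $V_{t,1},V_{t,2},\ldots$. For a sequence $\gamma$ of $n\times n$ matrices, let $\iota\gamma$ be the filter with $(\iota\gamma)(L)U_t=\sum_k\gamma_kV_{t,k}$, so that $\|\iota\gamma\|\asymp\|\gamma\|$. Subscripts such as ${\le p}$ or $(p,q]$ indicate that all other terms of a sequence are set to zero. Write $A=\iota\beta$ and $\hat A^{(p)}=\iota\hat\beta^{(p)}$. Then $A^{(p)}=\iota\beta_{\le p}$ and $\tau_p=\|\beta_{>p}\|$. Finally, let $V_t$ stack $V_{t,1},\ldots,V_{t,P}$, and put $\hat M=N^{-1}\sum_tV_tV_t^\tp$.

\begin{proposition}\label{prop:couple}
For each $N$, the data may be coupled with iid matrices $\zeta_1,\zeta_2,\ldots$, each having independent $\cN(0,\Sigma)$ columns, so that the following hold, with (a) and (b) uniform in $p\le P$.
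\begin{enumerate}
\item[(a)] $\big\|\sqrt N(\hat\beta^{(p)}-\beta_{\le p})-\zeta_{\le p}\big\|=o_p(1)\big(1+\sqrt{N/P}\,\tau_p\big)$.
\item[(b)] $\|\hat M-I\|_\op$ and $\|\hat\Sigma^{(p)}-\Sigma^{(p)}\|$ are $o_p(P^{-1/2})$.
\item[(c)] $\dist(\hat\theta_\hp,\theta_0)=o_p(\hp^{-1/2})$ for any random order $\hp\le P$ with $\hp\pto\infty$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:couple}. Let $\mu_p$ and $\sigma_p^2$ be the mean and variance of the law \eqref{eq:Qp}, formed from the true process.

\begin{theorem}\label{thm:grow}
Let $\hp\le P$ be any random order such that $\hp/p_N\pto1$ and $N\tau_\hp^2=O_p(p_N)$, for some deterministic $p_N\to\infty$. Then
\[
NT(\hat\theta_\hp)=\mu_\hp+\sigma_\hp\,\mathcal Z_N+(1+o_p(1))\,\nu_\hp,\qquad\mathcal Z_N\dto\cN(0,1),
\]
and $\sigma_p^2\asymp p$. In the time domain, $\mu_p=pn_xn_y+O(1)$ and $\sigma_p^2=2pn_xn_y+O(1)$.
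\end{theorem}

\begin{proof}
Let $\mathcal G\gamma=G_0(\iota\gamma)_{xy}$, a bounded linear map, and let $Q_p=\|\mathcal G\zeta_{\le p}\|_\cF^2$. The coefficients of $\iota\zeta_{\le p}$ have covariance $\Sigma\otimes\Gamma_p^{-1}$, so $Q_p$ has the law \eqref{eq:Qp}. Its weights are bounded, so $\sigma_p^2\le Cp$. Since $[\Gamma_p^{-1}]_{yy}\ge cI$, \eqref{eq:Gbounds} gives $\mu_p\ge cp$. Hence $\sigma_p^2\ge2\mu_p^2/(pn_xn_y)\ge cp$, and $(Q_p-\mu_p)/\sigma_p\dto\cN(0,1)$ by Lyapunov's theorem.

We pass to the random order by the argument of \citet{Anscombe52}. As the $\zeta_k$ are independent and centred, $Q_p-\mu_p$ is a martingale in $p$. Each increment is a centred Gaussian quadratic form of bounded norm and rank at most $2n^2$, and so has bounded variance. Over the window $|p-p_N|\le\epsilon p_N$, Kolmogorov's inequality bounds the oscillation of $Q_p-\mu_p$ by $O_p(\sqrt{\epsilon p_N})$, while $\sigma_p^2$ changes by $O(\epsilon p_N)$. Letting $\epsilon\to0$, we obtain $(Q_\hp-\mu_\hp)/\sigma_\hp\dto\cN(0,1)$.

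By Proposition~\ref{prop:couple}(a),
\[
\sqrt N\hat A^{(\hp)}_{xy}=\sqrt NA^{(\hp)}_{xy}+(\iota\zeta_{\le\hp})_{xy}+o_p(1),
\]
which has norm $O_p(\sqrt{p_N})$. Propositions~\ref{prop:quad}(b) and~\ref{prop:couple}(c) then give
\[
\sqrt{NT(\hat\theta_\hp)}=\big\|\sqrt NG_0A^{(\hp)}_{xy}+\mathcal G\zeta_{\le\hp}\big\|_\cF+o_p(1).
\]
On squaring, the right-hand side becomes $\nu_\hp+Q_\hp+o_p(\sqrt{p_N})$ plus a cross term. For fixed $p$ the cross term is a centred Gaussian variable with variance at most $C\nu_p$. By a union bound over $p\le2p_N$, at $\hp$ it is $O_p(\sqrt{\nu_\hp\log p_N})=o_p(1)(\nu_\hp+\sqrt{p_N})$. This proves the expansion.

For the last claim it suffices to bound $\sum_i(1-\lambda_i)$ uniformly in $p$. Let $\cP_t^{(p)}$ project onto lags $1,\ldots,p$ of $W_t$. By the remark following Theorem~\ref{thm:var},
\[
0\le\sum_i(1-\lambda_i)\le C\sum_{j=1}^p\E\big\|(\cP_t-\cP_t^{(p)})Y_{t-j}\big\|^2 .
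\]
Expand $S_{yw}S_{ww}^{-1}=\sum_{l\in\mathbb Z}\kappa_lz^l$. Then $Y_{t-j}-\sum_l\kappa_lW_{t-j-l}$ is orthogonal to the whole process $W$, and $\cP_t-\cP_t^{(p)}$ annihilates the terms with $1\le j+l\le p$. For given $l$, at most $|l|$ values of $j$ remain. The sum is therefore at most $C\sum_l|l|\,\|\kappa_l\|^2$, which is finite because $S$ is continuously differentiable.
\end{proof}

\subsection{Worked example: a delayed copy of a moving average}\label{sec:ex}

Take $0<a<1$, independent standard normal innovations, and
\begin{equation}\label{eq:ex}
X_t=\eps_{x,t}+a\,\eps_{x,t-1},\qquad Y_t=X_{t-1}+\eps_{y,t}.
\end{equation}
This is a null VARMA with $\tau_p\asymp a^p$. It may be padded with independent white noise to any dimensions $n_x,n_y,n_z$.

The regressors of order $p$ span the same space as $X_{t-1},\ldots,X_{t-p}$, the variables $\eps_{y,t-j}$ for $1\le j<p$, and $Y_{t-p}=X_{t-p-1}+\eps_{y,t-p}$. The $\eps_{y,t-j}$ are orthogonal to $X_t$ and to the other regressors. The last regressor, however, carries information about the omitted lag $X_{t-p-1}$. Let $v_p\ge1$ be the order-$p$ prediction variance of $X$, and $\phi_k$ its partial autocorrelation. Then
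\[
A^{(p)}_{xy}(z)=\frac{v_p\,\phi_{p+1}}{1+v_p}\,z^p,\qquad|\phi_k|=\frac{a^k(1-a^2)}{1-a^{2k+2}},
\]
the second formula being the standard one for an MA(1). By \eqref{eq:Gbounds}, on every band,
\begin{equation}\label{eq:exnu}
\nu_p\asymp Na^{2p}\asymp N\tau_{p-1}^2 .
\end{equation}

\section{Statistical inference with the single-regression estimators}\label{sec:inf}

\subsection{Type I error rate}\label{sec:typeI}

Fix $0<\alpha<1$, and let $q_\alpha(\theta)$ be the upper $\alpha$-quantile of $\xi^\tp H\xi$, $\xi\sim\cN(0,J^{-1})$, with $H$ and $J$ evaluated at $\theta$. We reject non-causality when
\begin{equation}\label{eq:test}
NT(\hat\theta)>q_\alpha(\hat\theta).
\end{equation}
The Projection Test of \citet{GB19} first sets $\hat A_{xy}$ to zero in the argument of $q_\alpha$. Our formulae make sense off the null space, so this step is unnecessary, which helps in the state-space case where the null condition is non-linear. For autoregressions, the step does not increase the distance to $\theta_0$, and everything below applies to both tests.

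In a fixed regular family, $J$ and $H$ are continuous at $\theta_0$, the latter by Proposition~\ref{prop:quad}(a). If $d\ge1$, the limit law has a continuous distribution function, strictly increasing on $(0,\infty)$. Then $q_\alpha(\hat\theta)\pto q_\alpha(\theta_0)$, and the Type I error rate tends to $\alpha$.

There is also a time-domain test that needs no weights. By Theorems~\ref{thm:var} and~\ref{thm:ss}, critical values from $\chi^2(pn_xn_y)$ for a VAR, and from $\chi^2(m\max(n_x,n_y))$ for a state-space model, control the asymptotic Type I error rate. No smaller constants do so.

Now take the setting of Theorem~\ref{thm:grow}. Let $\theta$ be a VAR($p$) at small distance $\delta$ from $\theta_0$. The matrices $\Gamma_p$ for the two models have eigenvalues in $[c,C]$, and differ by at most $C\delta$ in operator norm. The same therefore holds for the square roots of the covariances $\Sigma_{xx}\otimes[\Gamma_p^{-1}]_{yy}$. Generate the two versions of \eqref{eq:Qp} from one standard normal vector $\gamma$ of dimension $pn_xn_y$. By Proposition~\ref{prop:quad}(a), they differ by at most $C\delta\|\gamma\|^2$, which is $o_p(\sigma_p)$ if $\delta=o(p^{-1/2})$. With $z_\alpha$ the upper normal quantile, Proposition~\ref{prop:couple}(c) gives
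\begin{equation}\label{eq:crit}
q_\alpha(\hat\theta_\hp)=\mu_\hp+\sigma_\hp\big(z_\alpha+o_p(1)\big).
\end{equation}
Comparing with Theorem~\ref{thm:grow}, the Type I error rate
\begin{enumerate}
\item[(i)] tends to $\alpha$ if $\nu_\hp=o_p(\sqrt{p_N})$;
\item[(ii)] has lower limit greater than $\alpha$ if $\Pr(\nu_\hp\ge\kappa\sqrt{p_N})\to1$ for some $\kappa>0$;
\item[(iii)] tends to $1$ if $\nu_\hp/\sqrt{p_N}\pto\infty$.
\end{enumerate}
In the time domain, the same conclusions hold with critical values from $\chi^2(\hp\,n_xn_y)$.

For instance, with Gaussian innovations take $p=P=\lceil N^{2/5}\rceil$. Then $N\tau_p^2=o(N/p^2)=o(\sqrt p)$. This one choice gives a valid test for \emph{every} null process with $\sum_kk\|A_k\|<\infty$, of finite or infinite order.

\subsection{Model order selection}

Suppose that $P$ satisfies \eqref{eq:P} and $P/\log N\to\infty$. Let $\hp$ minimise
\[
N\log\det\hat\Sigma^{(p)}+c_Nn^2p\qquad\text{over }1\le p\le P,
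\]
where $c_N\to\infty$ and $c_N=o(N)$. As the next proof shows, all such criteria are consistent for finite-order VARs. BIC has $c_N=\log N$, and the criterion of \citet{HQ79} has $c_N=2\log\log N$.

\begin{theorem}\label{thm:ic}
Apply the test \eqref{eq:test} at order $\hp$, in the time domain or on any band.
\begin{enumerate}
\item[(a)] If $c_N=o(\sqrt{\log N})$, the Type I error rate tends to $\alpha$ for every null VARMA process.
\item[(b)] Otherwise, for the process \eqref{eq:ex}, its upper limit exceeds $\alpha$. It tends to $1$ if $c_N/\sqrt{\log N}\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Decay of the tail.} In a minimal realisation, $A_{k+1}=\sC\sB^k\sK$. The observability and reachability matrices have full rank, so $\tau_p\asymp\|\sB^p\|$. We may therefore fix $k$ with $\tau_{p+k}\le\tau_p/2$ for all $p$.

Let $\rho$ be the spectral radius of $\sB$. If $\rho=0$ the process is a finite VAR, and we let $p^*$ be the least $p\ge1$ with $\tau_p=0$. If $\rho>0$, then $c\rho^p\le\tau_p=\rho^{p+o(p)}$, and for arbitrary $\epsilon>0$ we put
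\[
p_N=\frac{\log N}{2\log(1/\rho)},\qquad p^*=\lceil(1+\epsilon)p_N\rceil .
\]
In both cases $\sqrt N\tau_{p^*}\to0$.

\emph{Increments of the criterion.} For $p<q\le P$, let $D_{pq}^2=N\log(\det\hat\Sigma^{(p)}/\det\hat\Sigma^{(q)})$. Nested least squares gives
\[
\hat\Sigma^{(p)}-\hat\Sigma^{(q)}=(\hat\beta^{(q)}-\hat\beta^{(p)})\hat M(\hat\beta^{(q)}-\hat\beta^{(p)})^\tp .
\]
By Proposition~\ref{prop:couple}, with probability tending to $1$ and uniformly in $p,q$,
\begin{equation}\label{eq:D}
D_{pq}\asymp\sqrt N\big\|\hat\beta^{(q)}-\hat\beta^{(p)}\big\|=\big\|\sqrt N\beta_{(p,q]}+\zeta_{(p,q]}\big\|+o_p(1)\big(1+\sqrt N\tau_p\big).
\end{equation}

\emph{Location of $\hp$.} By the strong law, $\sup_{q>p^*}\|\zeta_{(p^*,q]}\|^2/(q-p^*)=O_p(1)$. So \eqref{eq:D} gives $D_{p^*q}^2=O_p(1)(q-p^*)$, uniformly in $q$. Since $c_N\to\infty$, it follows that $\Pr(\hp\le p^*)\to1$.

Next, $\max_{j\le p^*+k}\|\zeta_j\|^2=O_p(\log\log N)$. Optimality of $\hp$ gives $D_{\hp,\hp+k}^2\le c_Nn^2k$, while $\|\beta_{(p,p+k]}\|\ge\tau_p/2$. Hence, by \eqref{eq:D},
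\begin{equation}\label{eq:upper}
N\tau_\hp^2=O_p(c_N+\log\log N)=o_p(N).
\end{equation}
If $\rho=0$, this forces $\Pr(\hp=p^*)\to1$. If $\rho>0$, it forces $\hp\pto\infty$. If in addition $c_N=O(\log N)$, then \eqref{eq:upper} and $\tau_p\ge c\rho^p$ give $\hp/p_N\pto1$ and $N\tau_\hp^2=O_p(p_N)$, so that Theorem~\ref{thm:grow} applies.

\emph{Part (a).} If $\rho=0$, the fixed-order result of Section~\ref{sec:typeI} applies. If $\rho>0$, then \eqref{eq:upper} gives $\nu_\hp=o_p(\sqrt{\log N})$, and we use (i).

\emph{Part (b).} Pass to a subsequence on which $c_N\ge\kappa\sqrt{\log N}$ for some $\kappa>0$. Optimality gives $D_{\hp-1,\hp}^2\ge c_Nn^2$. By \eqref{eq:D} and \eqref{eq:exnu},
\[
\Pr(\nu_\hp\ge c\,c_N)\to1 .
\]
On subsequences with $c_N=O(\log N)$, the claims follow from (ii) and (iii). On subsequences with $c_N/\log N\to\infty$, Propositions~\ref{prop:quad} and~\ref{prop:couple}, together with \eqref{eq:exnu} and $\hp\le p^*$, give
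\[
\sqrt{NT(\hat\theta_\hp)}\ge(1-o_p(1))\sqrt{\nu_\hp}-O_p(\sqrt{\log N}).
\]
The critical value is $O_p(\hp)=O_p(\log N)$ by \eqref{eq:HJ}, so the test rejects with probability tending to $1$. Every subsequence has a further subsequence of one of these two kinds, which completes the proof.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Unknown and infinite VAR model order}

\citet{GB19} showed that consistent order selection suffices when the true order is finite. By Theorem~\ref{thm:ic}, it does not suffice for VARMA data. A criterion stops adding lags when the unexplained signal $N\tau_p^2$ falls to about $c_N$. Part of that signal may be attributed to the source, and the test tolerates this only if it is small compared with the null standard deviation, which is of order $\sqrt p\asymp\sqrt{\log N}$. The Hannan-Quinn penalty lies below this threshold, and the BIC penalty above it. Under BIC, the standardised shift in \eqref{eq:ex} grows only like $\sqrt{\log N}$, so the failure could easily be missed in simulation.

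\subsection{Extensions and future research directions}

Our results are pointwise in the true process, and we do not claim that the growth conditions \eqref{eq:P} are optimal. Theorem~\ref{thm:ss} requires the correct state dimension, since an over-specified model is not regular. When $d=0$, that is, when $\sC_x=0$ and $\sK_y=0$, the scaled estimator tends to zero; the $\chi^2$ bound remains valid, but we have not established the level of \eqref{eq:test}. Finally, we have not treated the hypothesis that causality vanishes at a single frequency only.

\appendix

\section{Proof of Proposition~\ref{prop:quad}}\label{app:quad}

Write $\theta_0=(A^0,\Sigma_0)$, and use the subscript $0$ for quantities derived from it. We have $I-A=(I-A^0)[I-\Psi_0(A-A^0)]$. By the maximum principle this is invertible on the closed unit disc when $\delta$ is small, so $\theta$ is a model. Moreover $\Psi$, $S$ and $\Lambda$ differ from their values at $\theta_0$ by at most $C\delta$, uniformly in $\omega$.

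(a) Write $G_\theta b=\Lambda_{xx}^{-1}a\Psi\Lambda$ as in Section~\ref{sec:prelim}, and let $a_0$ be the corresponding filter for $\theta_0$. The difference $v=a-a_0$ has zero $y$-columns. By the orthogonality defining the two projections, $\oint\tr(aSv^*)=\oint\tr(a_0S_0v^*)=0$. Hence
\[
c\|v\|^2\le\oint\tr(vSv^*)=-\oint\tr\big[a_0(S-S_0)v^*\big]\le C\delta\|a_0\|\,\|v\| .
\]
Since $\|a_0\|\le C\|b\|$, we get $\|v\|\le C\delta\|b\|$, and (a) follows.

(b) Let $b=A_{xy}$ and $g=G_\theta b$, so that $\|g\|\le C\|b\|\le C\delta$. Under $\theta_0$, the variable $\eps_{x,s}=X_s-A^0_{xw}(L)W_s$ lies in the range of $\cP_t$ for $s<t$. Therefore the $x$-columns of $G_0b$ vanish, and (a) gives $\|g^x\|\le C\delta\|b\|$. We claim that
\begin{equation}\label{eq:claim}
\big|T(\theta)-\|g\|_\cF^2\big|\le C\big(\|g^x\|^2+\|g\|^4\big).
\end{equation}
The right-hand side is at most $C\delta^2\|b\|^2$. Since $|\sqrt s-\sqrt{s'}|\le\sqrt{|s-s'|}$, part (b) follows from \eqref{eq:claim} and (a).

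In the time domain, $V-I\ge0$ has trace $\|g\|^2$. So $\|g\|^2-\frac12\|g\|^4\le F\le\|g\|^2$, which gives \eqref{eq:claim}.

For a band, whiteness of the reduced residual means that, almost everywhere,
\[
V=(I+g^x)(I+g^x)^*+g^\perp g^{\perp*}.
\]
Thus $\det(I+g^x)$ is bounded and analytic in the disc, with value $1$ at the origin. Jensen's inequality yields
\[
\oint f=F-2\oint\log|\det(I+g^x)|\le F\le\|g\|^2 .
\]
On the other hand, $f(\omega)\ge\tr(V^{-1}g^\perp g^{\perp*})\ge(1-\|g\|^2)\|g^\perp(z)\|^2$. The function
\[
\psi(\omega)=f(\omega)-(1-\|g\|^2)\|g^\perp(z)\|^2
\]
is therefore non-negative, and $\oint\psi\le\|g^x\|^2+\|g\|^4$. Being non-negative, it has average over $\cF$ at most $(2\pi/|\cF|)\oint\psi$. Since $\|g\|_\cF^2=\|g^\perp\|_\cF^2+\|g^x\|_\cF^2$, this proves \eqref{eq:claim}.\hfill$\blacksquare$

\section{Degrees of freedom for the state-space estimator}\label{app:rank}

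Let $\mathcal R$ be the reachable subspace of $(\sB,\sK_y)$, and let $\mathcal O$ be the quotient of $\mathbb R^m$ by the unobservable subspace of $(\sC_x,\sB)$. Their dimensions are $r_y$ and $r_x$. The null condition, $\sC_x\sB^j\sK_y=0$ for all $j$, says that $\mathcal R$ is unobservable. Hence $r_x+r_y\le m$.

Let $(B_1,K_1)$ be the reachable pair induced on $\mathcal R$, and $(C_2,B_2)$ the observable pair induced on $\mathcal O$. By \eqref{eq:tangent}, $\dot A_{u,xy}$ depends on $u$ only through the maps
\[
c:\mathcal R\to\mathbb R^{n_x},\qquad k:\mathbb R^{n_y}\to\mathcal O,\qquad b:\mathcal R\to\mathcal O
\]
induced by $\dot\sC_x$, $\dot\sK_y$ and $\dot\sB$. These range freely over a space of dimension $n_xr_y+n_yr_x+r_xr_y$, and
\[
\dot A_{u,xy}=z\begin{bmatrix}c&C_2\end{bmatrix}\left(I-z\begin{bmatrix}B_1&0\\b&B_2\end{bmatrix}\right)^{-1}\begin{bmatrix}K_1\\k\end{bmatrix}.
\]

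Suppose that this transfer function vanishes. Its reachable subspace $\mathcal S\subseteq\mathcal R\oplus\mathcal O$ is then annihilated by $[c\ C_2]$. Reachability of $(B_1,K_1)$ shows that $\mathcal S$ projects onto $\mathcal R$. If $(0,v)\in\mathcal S$, then $C_2B_2^jv=0$ for all $j$, so $v=0$. Thus $\mathcal S$ is the graph of a linear map $M:\mathcal R\to\mathcal O$, and
\[
k=MK_1,\qquad b=MB_1-B_2M,\qquad c=-C_2M .
\]
Conversely, for any $M$, these formulae make the graph of $M$ an invariant subspace which contains the inputs and is annihilated by the output map. The transfer function then vanishes. If $k=0$ and $b=0$, then $MB_1^jK_1=B_2^jMK_1=0$ for all $j$, so $M=0$. The kernel therefore has dimension $r_xr_y$, and
\[
d=n_xr_y+n_yr_x\le m\max(n_x,n_y).
\]

For the extremal cases, take $X,Y,Z$ independent, with $Z$ white, and work in the time domain. If $X$ is white and $Y$ has state dimension $m$, then $d=mn_x$. In the $mn_x$ directions $\dot\sC_x$, the variable $a_t$ has only an $x$-component, and this is a function of the past of $Y$ alone. So equality holds throughout \eqref{eq:HJ}, and all $d$ weights equal $1$. If instead $Y$ is white and $X$ has state dimension $m$, the same argument applies to the $d=mn_y$ directions $\dot\sK_y$.\hfill$\blacksquare$

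\section{Proof of Proposition~\ref{prop:couple}}\label{app:couple}

Here $\mathbf u_t$ stacks $P$ lags. The linear map taking $\mathbf u_t$ to $V_t$ and its inverse have bounded operator norms, so we may prove norm bounds in either set of coordinates.

We use the following fact. Let $a_t,b_t$ be scalar stationary linear processes in the innovations, with the spectral density of $a_t$ bounded, and let $\mathcal I$ be a finite interval. Write $(a_t)_{t\in\mathcal I}=B_ae$ and $(b_t)_{t\in\mathcal I}=B_be$, where $e$ collects all the $e_s$. Then $\sum_{\mathcal I}a_tb_t=e^\tp Me$, with $M$ the symmetric part of $B_a^\tp B_b$. As $\|B_a\|_\op\le C$, independence and finite fourth moments give
\begin{equation}\label{eq:var}
\operatorname{Var}\sum_{t\in\mathcal I}a_tb_t\le C\|M\|^2\le C|\mathcal I|\,\E b_t^2 .
\end{equation}
If $b_t$ also has bounded spectral density, then $\|M\|_\op\le C$.

\paragraph{Step 1: the sample covariance.} Let $\Delta=\hat M-I$. By \eqref{eq:var}, $\E\|\Delta\|^2\le CP^2/N$. Under the first alternative in \eqref{eq:P}, this gives $\|\Delta\|_\op=o_p(P^{-1/2})$.

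In the Gaussian case, compare $N^{-1}\sum_t\mathbf u_t\mathbf u_t^\tp$ with the block Toeplitz matrix formed from $\hat\gamma_j=N^{-1}\sum_{t=1}^NU_tU_{t-j}^\tp$, $0\le j<P$. Corresponding entries differ by $N^{-1}$ times a difference of two sums, each of at most $P$ terms and with equal means. By \eqref{eq:var}, the two matrices differ by $O_p(P^{3/2}/N)$ in Frobenius norm.

The centred Toeplitz matrix has operator norm at most the supremum of its symbol, and hence at most
\[
C\sup_\omega\Big\|\sum_{0\le j<P}(\hat\gamma_j-\E\hat\gamma_j)z^j\Big\| .
\]
For fixed $\omega$, the real and imaginary parts of the entries are centred Gaussian quadratic forms, with variance at most $CP/N$ by \eqref{eq:var}. Such forms have exponential tails on the scale of their standard deviation. By Bernstein's inequality for trigonometric polynomials, the supremum is at most twice the maximum over a grid of $CP$ points. A union bound gives
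\[
\|\Delta\|_\op=O_p\big(\sqrt{P/N}\,\log P\big)=o_p(P^{-1/2}).
\]

\paragraph{Step 2: Gaussian coupling.} Let $\Xi=N^{-1/2}\sum_t\eps_tV_t^\tp$. Its terms are martingale differences, so it has the same covariance as $\zeta_{\le P}$. We show that the two may be coupled with $\|\Xi-\zeta_{\le P}\|\pto0$.

Suppose first that the innovations are Gaussian. We use the following result of \citet[Prop.~3.1]{LNP15}. Let $\xi$ be a centred random vector with a Stein kernel $\mathsf S$, meaning that $\E[\xi\,\phi(\xi)]=\E[\mathsf S(\xi)\nabla\phi(\xi)]$ for smooth test functions $\phi$. Then the squared quadratic Wasserstein distance from $\xi$ to a standard normal vector is at most $\E\|\mathsf S-I\|^2$.

In the coordinates $\mathbf u_t$, the entries of $\Xi$ have the form $e^\tp M_ie$, with $\tr M_i=0$, $\|M_i\|\le C$ and $\|M_i\|_\op\le CN^{-1/2}$. Only finitely many Gaussian variables are involved, so $e$ may be taken finite-dimensional. Gaussian integration by parts shows that $\E[2e^\tp M_iM_je\mid\Xi]$ is a Stein kernel. Its mean is the covariance matrix, and each entry has variance at most $8\|M_iM_j\|^2\le C/N$. After standardisation, the squared Wasserstein distance is at most $CP^2/N\to0$.

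For general innovations we use Lindeberg's replacement method, as in Yurinskii's coupling \citep[Chap.~10]{Pollard02}. Let $\Xi'$ be the same function of Gaussian innovations with covariance $\Sigma$. The function $\Xi$ is affine in each $\eps_s$, with a derivative $D_s$ independent of $\eps_s$. In the coordinates $\mathbf u_t$, the lag-$k$ block of $D_sv$ is
\[
N^{-1/2}\Big[1_{\{1\le s\le N\}}\,vU_{s-k}^\tp+\sum_{t=1}^N\eps_t(\Psi_{t-k-s}v)^\tp\Big],
\]
where $\Psi_l$ are the coefficients of $\Psi$, and vanish for $l<0$. Hence $\E\|D_s\|^2\le CP/N$ and $\sum_s\E\|D_s\|^2\le CP$. The entries of $D_s$ are linear forms in independent vectors with bounded fourth moments, so $\E\|D_s\|^4\le C(\E\|D_s\|^2)^2$. It follows that
\[
\sum_s\E\|D_s\|^3\le CP^{3/2}N^{-1/2},
\]
and this remains true when any of the innovations are replaced by Gaussian ones.

Fix $\epsilon>0$ and a Borel set $\mathcal A$, with $\epsilon$-neighbourhood $\mathcal A^\epsilon$. Let $\psi=(1-\dist(\cdot,\mathcal A)/\epsilon)_+$, and let $\phi$ be its convolution with $\cN\big(0,\epsilon^4I/(n^2P)\big)$. Then $|\phi-\psi|\le\epsilon$, and the third directional derivatives of $\phi$ are at most $CP\epsilon^{-5}$. Replace the innovations one at a time and expand $\phi$ to third order. The first two moments match, so
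\[
\Pr(\Xi\in\mathcal A)\le\Pr(\Xi'\in\mathcal A^\epsilon)+2\epsilon+C\epsilon^{-5}P^{5/2}N^{-1/2}.
\]
The last term tends to zero when $P=o(N^{1/5})$. Combined with the Gaussian case, this shows that the Prokhorov distance between $\Xi$ and $\zeta_{\le P}$ tends to zero. By the theorem of \citet{Strassen65}, two laws at Prokhorov distance less than $\epsilon$ admit a coupling in which the variables differ by more than $\epsilon$ with probability at most $\epsilon$. We draw $\zeta_{\le P}$ from its conditional law given $\Xi$ under such a coupling, and draw the remaining $\zeta_k$ independently.

\paragraph{Step 3: the regression.} Write $U_t=\beta_{\le P}V_t+\varrho_t+\eps_t$, where $\varrho_t$ is orthogonal to $V_t$ and $\E\|\varrho_t\|^2=\tau_P^2$. By \eqref{eq:var}, the matrix $\Xi^\varrho=N^{-1/2}\sum_t\varrho_tV_t^\tp$ has $\E\|\Xi^\varrho\|^2\le CP\tau_P^2\to0$. Let $\hat M_p$ be the leading $pn\times pn$ block of $\hat M$. The normal equations give
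\[
\sqrt N\big(\hat\beta^{(p)}-\beta_{\le p}\big)=\big[\sqrt N\beta_{(p,P]}\Delta+\Xi+\Xi^\varrho\big]_{\le p}\,\hat M_p^{-1}.
\]
When $\|\Delta\|_\op\le\frac12$, this differs from $\zeta_{\le p}$ by at most
\[
C\|\Delta\|_\op\big(\sqrt N\tau_p+\|\Xi\|\big)+C\|\Xi^\varrho\|+\|\Xi-\zeta_{\le P}\| .
\]
Since $\|\Xi\|=O_p(\sqrt P)$, Steps 1 and 2 prove (a).

In particular, $\|\hat\beta^{(p)}-\beta_{\le p}\|=o_p(P^{-1/2})$ uniformly in $p$. Part (b) follows from this, Step 1, and the identities
\[
\hat\Sigma^{(p)}=N^{-1}\sum_tU_tU_t^\tp-\hat\beta^{(p)}\hat M\hat\beta^{(p)\tp},\qquad
\Sigma^{(p)}=\E[U_tU_t^\tp]-\beta_{\le p}\beta_{\le p}^\tp .
\]

For (c), note that $\|a\|_\infty\le\sqrt p\,\|a\|$ for a polynomial filter of degree at most $p$. Thus
\[
\|A^{(p)}-A\|_\infty\le C\sqrt p\,\tau_p+\sum_{k>p}\|A_k\|=o(p^{-1/2}),\qquad\|\Sigma^{(p)}-\Sigma\|\le\tau_p^2 .
\]
For fixed $p$ and $\omega$, the entries of $(\iota\zeta_{\le p})(z)$ are Gaussian with variance at most $CP$. A union bound over $p$ and the grid of Step 1 gives
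\[
N^{-1/2}\max_{p\le P}\|\iota\zeta_{\le p}\|_\infty=O_p\big(\sqrt{P\log P/N}\big)=o_p(P^{-1/2}).
\]
Finally, the remainder in (a) contributes $o_p(1)(\sqrt{P/N}+\tau_p)$ to $\|\hat A^{(p)}-A\|_\infty$. Adding these bounds to (b) proves (c).\hfill$\blacksquare$

\end{document}
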